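# Relation algebras of arbitrary real arrangements: regularity, exactness and generation in degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finis and Lapid proved that the $k$-th order relation algebra of a real hyperplane arrangement of rank $n$ has a resolution of Bernstein–Lunts type and regularity at most $n-k$, provided the relation complex is $L$-contractible. We prove the regularity bound for every real arrangement and determine the regularity exactly. We also give a necessary and sufficient condition for their complex to be exact, which all free and all simplicial arrangements satisfy. Under this condition we compute the projective dimension and prove that the algebra is generated in degree one. Together with a counterexample for general arrangements, this answers a question of Finis and Lapid.

## 1. Introduction

### 1.1. The objects

All vector spaces are real and all arrangements are central. Intersection lattices are ordered by reverse inclusion, with bottom $\hat0$ and top $\hat1$. We write $y\prec x$ if $x$ covers $y$.

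**Graphical modules.** Let $\mathcal B$ be an arrangement of rank $r$, with lattice $\Lambda$ and dual zonotope $Z$. A $p$-dimensional face $\sigma$ of $Z$ corresponds to a cone of codimension $p$ in the fan of $\mathcal B$. The linear span $x(\sigma)\in\Lambda$ of this cone is the *type* of $\sigma$.

A *datum* on $\Lambda$ is a finite-dimensional vector space $E$ with a subspace $E_a$ for each atom $a$. Put
$$R=\operatorname{Sym}E,\qquad E^x=\sum_{a\le x}E_a,\qquad I_x=R\,E^x .$$
The *graphical module* $\mathfrak M$ is the graded $R$-algebra of functions $f$ from the vertices of $Z$ to $R$ such that $f(v)-f(v')\in I_a$ for every edge $vv'$ of type $a$. The cellular coboundary gives a complex
$$0\to\mathfrak M\to\bigoplus_{\dim\sigma=0}R\to\bigoplus_{\dim\sigma=1}R/I_{x(\sigma)}\to\cdots\to R/I_{\hat1}\to0. \tag{1}$$
Its exactness is equivalent to that of the "modified Euler–Poincaré complex" of Finis and Lapid [FL, §6.2].

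**Relation algebras.** Let $\mathcal H$ be an arrangement of rank $n$ in $U^*$, with lattice $L$, and let $L_i$ be the set of flats of rank $i$. The *relation complex* $(V,\partial)$ of [BT, FL] has terms $V_i=\bigoplus_{x\in L_i}V_x$, where
$$V_{\hat0}=U,\qquad V_H=H^\perp\ \ (H\in\mathcal H),\qquad V_x=\ker\Big(\partial\big|_{\bigoplus_{y\prec x}V_y}\Big)\ \ (\operatorname{rk}x\ge2).$$
For $x\ne\hat0$, the differential on $V_x$ is the inclusion into $\bigoplus_{y\prec x}V_y$. Write $V_{\le x}=\bigoplus_{y\le x}V_y$.

Fix $0\le k\le n-1$ and a subspace $P\subset U$ of codimension $k$, and let $\pi_P:U^*\to P^*$ be the projection. We always assume that $P$ is in *general position*: $x\cap P^\perp=0$ for all $x\in L_k$, and the hyperplanes $\pi_P(x)$, $x\in L_{k+1}$, are distinct. These hyperplanes form an arrangement $\mathcal H_P$ of rank $n-k$. The *$k$-th order relation algebra* is the graphical module of $\mathcal H_P$ for the datum
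$$E=V_k,\qquad E_{\pi_P(x)}=\partial V_x\quad(x\in L_{k+1}).$$
For $k=0$ it is the algebra of continuous piecewise polynomial functions on the fan of $\mathcal H$.

### 1.2. Previous results

The complex $V$ is *$L$-contractible* if every $V_{\le x}$ has a contracting homotopy, in positive degrees, that sends each $V_y$ with $y\neq\hat0$ into $\bigoplus_{z\succ y}V_z$. Finis and Lapid proved this property for restrictions of reflection arrangements. Their main theorem is the following.

> **Theorem** [FL, Theorem 6.9]. If $V$ is $L$-contractible, then (1) is exact for the $k$-th order relation algebra $\mathfrak M$, and $\operatorname{reg}\mathfrak M\le n-k$.

They note that the conclusion also holds for simplicial arrangements of rank at most four, since simplicial arrangements are 2-formal ([FR]; see also [MMR]). For $k=1$ they ask whether $\mathfrak M$ is generated as an algebra by $\mathfrak M_1$ [FL, Remark 7.2]. I know of no later improvement of their theorem and of no answer to this question.

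The other known results concern special cases.

* For $k=0$ and $\mathcal H$ simplicial, (1) is exact and $\mathfrak M$ is free of regularity $n$ [BL, Br]. It is also generated in degree one [Bi].
* For $k=0$ and $n=3$, Checa et al. [C+] study $\mathfrak M$, and smoother splines, through Koszul homology. They compute the Hilbert function of $\mathfrak M$ for generic arrangements.
* If $\mathcal B$ consists of $r$ coordinate hyperplanes, then $\mathfrak M\cong\bigoplus_{J\subset\mathcal B}\bigcap_{a\in J}I_a$. In this case $\operatorname{reg}\mathfrak M\le r$ is the theorem of Derksen and Sidman on subspace arrangements [DS1]. A related complex for this case is studied by Conca and Tsakiris [CT].

### 1.3. New results

Consider the condition
$$H_i(V_{\le x})=0\quad\text{for all }x\in L\text{ and all }i>k. \tag{$\mathrm F_k$}$$
Condition $(\mathrm F_0)$ is *total formality* in the sense of [Di]. It follows from $L$-contractibility, and it implies every $(\mathrm F_k)$.

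**Theorem A.** *Let $\mathcal H$ be any real arrangement of rank $n$, and let $\mathfrak M$ be its $k$-th order relation algebra with respect to $P$. Let $e=\dim\partial V_{k+1}$, and let $\rho\le n-k$ be the rank of*
$$\mathcal H'_P=\{\pi_P(x):x\in L_{k+1},\ V_x\ne0\}.$$

1. *We have $\operatorname{reg}\mathfrak M=\rho$. If $k=0$ or $V_n\neq0$, then $\rho=n-k$.*
2. *The complex (1) is exact if and only if $(\mathrm F_k)$ holds.*
3. *If $(\mathrm F_k)$ holds, then $\mathfrak M$ is generated as an $\mathbb R$-algebra by $\mathfrak M_1$, and $\operatorname{pd}_R\mathfrak M=e-\rho$.*
4. *The $R$-module $\mathfrak M$ is free if and only if $(\mathrm F_k)$ holds and $e=\rho$.*

The regularity bound thus holds even when the exact sequence from which [FL] deduce it fails. Generation in degree one does need a hypothesis: Section 7 gives a counterexample with $k=1$.

**Corollary B.**

1. *Every simplicial arrangement is totally formal. For every simplicial or free real arrangement and every $k$, the complex (1) is exact and $\mathfrak M$ is generated in degree one.*
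2. *For any real arrangement of rank $n$, the module of continuous piecewise polynomial functions has regularity $n$. It is free if and only if the arrangement is totally formal.*
3. *For an irreducible Coxeter arrangement, $\operatorname{reg}\mathfrak M=n-k$ for every $k$. In type $A_n$ we have $\operatorname{pd}\mathfrak M=\binom n{k+1}-(n-k)$.*

The upper bound in Theorem A comes from the following extension of the Derksen–Sidman theorem from cubes to all zonotopes.

**Theorem C.** *For any real arrangement of rank $r$ and any datum, $\operatorname{reg}\mathfrak M\le r$. For $c\ge1$, the cohomology of (1) at the term indexed by the $c$-dimensional faces has regularity at most $r-c-1$.*

We attach homology modules to each flat (§2) and bound their regularity by the approximation method of Conca–Herzog and Derksen–Sidman [CH, DS2] (§3). We then show that these modules filter the cohomology of (1) (§4).

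## 2. Modules over a geometric lattice

In Sections 2 and 3, $\Lambda$ is any finite geometric lattice.

A *$\Lambda$-module* $G$ is a covariant functor from $\Lambda$ to finite-dimensional vector spaces, or equivalently a finite-dimensional module over the incidence algebra. Graded $\Lambda$-modules are treated one degree at a time. Tensor products are taken pointwise.

Let $\Pi_x(y)=\mathbb R$ for $y\ge x$ and $\Pi_x(y)=0$ otherwise, with identity maps between the nonzero values. The $\Pi_x$ are the indecomposable projectives. A nonzero map $\Pi_x\to\Pi_y$ exists only if $y\le x$, and
$$\Pi_x\otimes\Pi_y=\Pi_{x\vee y}.$$

Let $T_i^x$ be the left derived functors of
$$T^x(G)=\operatorname{coker}\Big(\bigoplus_{y<x}G(y)\to G(x)\Big).$$
They depend only on the restriction of $G$ to $[\hat0,x]$. We have $T^x(\Pi_x)=\mathbb R$ and $T^x(\Pi_y)=0$ for $y\neq x$. Hence the minimal projective resolution $Q\to G$ has terms
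$$Q_i=\bigoplus_x\Pi_x\otimes T_i^x(G). \tag{2}$$
By minimality, for $i\geq1$ the differential maps each summand $\Pi_x$ of $Q_i$ nontrivially into a sum of summands $\Pi_y$ with $y<x$. Induction on $i$ gives
$$T_i^x(G)=0\quad\text{for } i>\operatorname{rk}x. \tag{3}$$

Call $G$ *linear* if $T_i^x(G)=0$ whenever $i\neq\operatorname{rk}x$. By (2) and (3), $G$ is linear if and only if it has a projective resolution whose $i$-th term is a sum of modules $\Pi_x$ with $\operatorname{rk}x\le i$.

**Lemma 2.1.** *If $G$ and $G'$ are linear, so are $G\otimes G'$ and all $\operatorname{Sym}^dG$.*

*Proof.* The tensor product of the minimal resolutions is a projective resolution of $G\otimes G'$. Its $i$-th term is a sum of modules $\Pi_{x\vee y}$ with $\operatorname{rk}(x\vee y)\le\operatorname{rk}x+\operatorname{rk}y=i$. In characteristic zero, $\operatorname{Sym}^dG$ is a direct summand of $G^{\otimes d}$. ∎

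For an atom $a$, let $G^{(a)}=G/(G\otimes\Pi_a)$. Its value at $y$ is $0$ if $a\le y$, and $G(y)$ otherwise.

**Lemma 2.2.** *For $a\le x$ there is an isomorphism, natural in $G$,*
$$T_i^x(G^{(a)})\cong\bigoplus_{y\prec x,\ a\not\le y}T_{i-1}^y(G).$$

*Proof.* Let $Q\to G$ be a projective resolution. The cone of $Q\otimes\Pi_a\to Q$ is a projective resolution of $G^{(a)}$. So $T_i^x(G^{(a)})$ is the $i$-th homology of the cone of
$$T^x(Q\otimes\Pi_a)\longrightarrow T^x(Q). \tag{4}$$
A summand $\Pi_y$ of $Q$ contributes to the source exactly when $y\vee a=x$. By semimodularity, this means that $y=x$ or that $y$ lies in $Y=\{y\prec x:a\not\le y\}$. Thus (4) is surjective, and its kernel consists of the contributions from $Y$.

The elements of $Y$ are pairwise incomparable. Therefore the kernel is $\bigoplus_{y\in Y}T^y(Q)$ as a complex, compatibly with maps of resolutions. The cone of a surjection is naturally quasi-isomorphic to its kernel shifted by one. ∎

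## 3. The regularity bound at a flat

Let $\mathfrak m=RE$. For a finitely generated graded $R$-module $M$, we have $\operatorname{reg}M\le s$ if and only if $H^j_{\mathfrak m}(M)_d=0$ whenever $d+j>s$. We put $\operatorname{reg}0=-\infty$.

The next lemma is a variant of the approximation theorems in [DS2, §3].

**Lemma 3.1.** *Let $M$ be a finitely generated graded $R$-module. Suppose $E$ is spanned by elements $u$ such that multiplication $u:M\to M(1)$ factors, by degree-preserving $R$-linear maps, through a finitely generated module $M_u$ with $\operatorname{reg}M_u\le s-1$. Then*
$$H^j_{\mathfrak m}(M)_d=0\quad\text{for } j\ge1,\ d+j>s.$$

*Proof.* We may take the spanning set to be finite. Let $d+j>s$. Since $H^j_{\mathfrak m}(M_u)_{d-1}=0$, each $u$ induces the zero map $H^j_{\mathfrak m}(M)_{d-1}\to H^j_{\mathfrak m}(M)_d$. Hence so does every linear form.

We induct on the Krull dimension of $M$. There is nothing to prove if $M$ has finite length. Otherwise choose a general linear form $\ell$, so that its kernel on $M$ and on each $M_u$ has finite length. Then $\operatorname{reg}(M_u/\ell M_u)\le\operatorname{reg}M_u$ by [CH, Proposition 1.2]. So $M/\ell M$ satisfies the hypothesis, and it has smaller dimension.

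For $j\ge1$ there is an exact sequence
$$H^j_{\mathfrak m}(M)_{d-1}\xrightarrow{\ \ell\ }H^j_{\mathfrak m}(M)_d\longrightarrow H^j_{\mathfrak m}(M/\ell M)_d .$$
The first map is zero, and the last term vanishes by induction. ∎

Fix a datum on $\Lambda$, and define $\Lambda$-modules
$$F(x)=E/E^x,\qquad S(x)=R/I_x,\qquad\text{so that}\qquad S=\bigoplus_{d\geq0}\operatorname{Sym}^dF.$$
The ring $R$ acts on $S$ by endomorphisms. Hence each $T_i^x(S)$ is a graded $R$-module, and natural maps such as the one in Lemma 2.2 are $R$-linear. The presentation $\bigoplus_a\Pi_a\otimes I_a\to\Pi_{\hat0}\otimes R\to S\to0$ shows that
$$T_0^x(S)=0\ \text{ for }\operatorname{rk}x\ge1,\qquad T_1^x(S)=0\ \text{ for }\operatorname{rk}x\ge2. \tag{5}$$

On the interval $[\hat0,x]$, all our $R$-modules arise from the corresponding modules over $\operatorname{Sym}E^x$ by adjoining variables. This does not change graded Betti numbers. When working on that interval, we may therefore assume that $E=E^x$.

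**Theorem 3.2.** *The $R$-module $T_i^x(S)$ is finitely generated, and*
$$\operatorname{reg}T_i^x(S)\le b(x,i):=\begin{cases}i,& i=\operatorname{rk}x,\\ i-1,& i<\operatorname{rk}x.\end{cases}$$

*Proof.* The functor $T^x$ is the tensor product, over the incidence algebra, with the simple right module at $x$. Take a finite projective resolution of that right module and tensor it with $S$. This gives a bounded complex $D$ of graded $R$-modules whose terms are finite sums of modules $R/I_y$, and whose homology is $T_i:=T_i^x(S)$. In particular, $T_i$ is finitely generated.

We induct on $\operatorname{rk}x$. For $x=\hat0$ we have $T_0=R$. Let $x>\hat0$ and assume $E=E^x$. By (3) and (5), we need only consider $1\le i\le\operatorname{rk}x$.

Let $a\le x$ be an atom and $u\in E_a$. Multiplication by $u$ is zero on $S(y)$ for all $y\ge a$, so it factors as $S\to S^{(a)}\to S(1)$. By Lemma 2.2, multiplication by $u$ on $T_i$ factors as
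$$T_i\longrightarrow\bigoplus_{y\prec x,\ a\not\le y}T_{i-1}^y(S)\longrightarrow T_i(1). \tag{6}$$
By induction, the middle module has regularity at most $b(x,i)-1$. The spaces $E_a$ span $E$, so Lemma 3.1 gives
$$H^j_{\mathfrak m}(T_i)_d=0\quad\text{for } j\ge1,\ d+j>b(x,i). \tag{7}$$

It remains to show that $H^0_{\mathfrak m}(T_i)_d=0$ for $d\ge i$. Each $R/I_y$ is a polynomial ring, so its local cohomology vanishes in positive internal degrees. The same is therefore true of the local hypercohomology $\mathbb H^*_{\mathfrak m}(D)$.

Consider the spectral sequence with second page
$$H^j_{\mathfrak m}(T_i)\ \Longrightarrow\ \mathbb H_{\mathfrak m}^{j-i}(D).$$
The term $H^0_{\mathfrak m}(T_i)_d$ receives no differentials. Its differential on page $t\ge2$ lands in a subquotient of $H^t_{\mathfrak m}(T_{i+t-1})_d$. This group is zero by (3) and (7), because $d+t>i+t-1$. So $H^0_{\mathfrak m}(T_i)_d$ survives to the limit, and it vanishes because $d>0$. ∎

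## 4. Cohomology on the zonotope

From now on $\Lambda$ is the lattice of a real arrangement $\mathcal B$ with zonotope $Z$. For a $\Lambda$-module $G$, put
$$C^p(G)=\bigoplus_{\dim\sigma=p}G(x(\sigma)),\qquad (\delta f)(\sigma)=\sum_{\tau\prec\sigma}[\sigma:\tau]\,f(\tau)|_\sigma .$$
Here $[\sigma:\tau]$ is the incidence number, and $|_\sigma$ is the structure map $G(x(\tau))\to G(x(\sigma))$. The functor $C$ is exact. Write $H^c(G)$ for the cohomology of $C(G)$. Then $H^0(S)=\mathfrak M$, and (1) is $C(S)$ augmented by $\mathfrak M$.

The faces of type $\ge x$ correspond to the faces of the image of $Z$ modulo $x^\perp$, with dimensions lowered by $\operatorname{rk}x$. Orient each such face by an orientation of its image followed by a fixed orientation of $x^\perp$. Then $C(\Pi_x)$ is the shifted cellular cochain complex of this image, which is a polytope. Therefore
$$H^c(\Pi_x)=\begin{cases}\mathbb R,&c=\operatorname{rk}x,\\0,&\text{otherwise.}\end{cases} \tag{8}$$
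A generating cocycle $t_x$ is nonzero on every face of type $x$. This description of $C(\Pi_x)$ also underlies [FL, Proposition 6.4].

The next result is an analogue, with coefficients, of the Varchenko–Gelfand filtration [VG].

**Theorem 4.1.** *The space $H^c(G)$ has a finite filtration, natural in $G$, with successive quotients*
$$\bigoplus_{\operatorname{rk}x=c+i}T_i^x(G),\qquad i=0,1,2,\dots$$
*In particular, $G$ is linear if and only if $H^c(G)=0$ for all $c>0$.*

*Proof.* Let $Q$ be the minimal resolution (2). Place $C^p(Q_i)$ in total degree $p-i$. The resulting total complex is quasi-isomorphic to $C(G)$. Filter it by $i$. By (8), the first page of the spectral sequence is
$$H^p(Q_i)=\bigoplus_{\operatorname{rk}x=p}T_i^x(G).$$

We show that all differentials vanish from this page on. Fix $c$, and let $Q^{[c]}\subset Q$ be the sum of the summands $\Pi_x\otimes T_i^x(G)$ with $\operatorname{rk}x-i\le c$. This is a subcomplex, because the differential lowers $i$ by one and lowers the rank by at least one.

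The first page for $Q^{[c]}$ is exactly the part of the first page for $Q$ in total degrees at most $c$. Its elements of total degree $c$ are permanent cycles, since it has nothing in total degree $c+1$. Hence their images are permanent cycles for $Q$. As $c$ was arbitrary, the spectral sequence degenerates.

A morphism $\phi:G\to G'$ lifts to the minimal resolutions, and so induces a map of spectral sequences. On the first page this map is $\bigoplus T_i^x(\phi)$. This proves naturality. The last assertion follows using (3). ∎

**Proposition 4.2.** *If $G$ and $G'$ are linear, then the vertexwise product*
$$H^0(G)\otimes H^0(G')\to H^0(G\otimes G')$$
*is surjective.*

*Proof.* Choose a cellular diagonal approximation. This is a chain map $\Delta:C_*(Z)\to C_*(Z)\otimes C_*(Z)$ with $\Delta v=v\otimes v$ on vertices and
$$\Delta\sigma=\sum_{\tau,\tau'\subset\sigma}c^\sigma_{\tau\tau'}\,\tau\otimes\tau'.$$
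It exists because the faces are contractible. The formula
$$(f\cup g)(\sigma)=\sum c^\sigma_{\tau\tau'}\,f(\tau)|_\sigma\otimes g(\tau')|_\sigma$$
defines a natural chain map $C(G)\otimes C(G')\to C(G\otimes G')$. In degree zero it is the vertexwise product.

Let $Z_x$ be the subcomplex of faces of type $\not\ge x$. Then $C(\Pi_x)=C^*(Z,Z_x)$ and $Z_x\cup Z_y=Z_{x\vee y}$. On the modules $\Pi_x$ our product is thus the usual relative cup product, which is associative and unital on cohomology.

*Step 1. If $\operatorname{rk}(x\vee y)=\operatorname{rk}x+\operatorname{rk}y$, then $t_x\cup t_y$ generates the cohomology of $\Pi_{x\vee y}$.*

Suppose first that $x=a$ is an atom, so that $a\not\le y$. Let $h_a$ be the function on vertices (that is, on chambers) equal to $1$ on one side of the hyperplane $a$ and to $0$ on the other. Then $\delta h_a$ is a nonzero cocycle in $C^1(\Pi_a)$, so we may take $t_a=\delta h_a$. This gives
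$$t_a\cup t_y=\delta(h_a\cup t_y).$$
The complex $C(\Pi_{a\vee y})$ starts in degree $\operatorname{rk}y+1$. So if the class of $t_a\cup t_y$ were zero, the cochain itself would be zero. Then $h_a\cup t_y$ would be a cocycle in the lowest degree of $C(\Pi_y)$, hence a multiple of $t_y$.

On the other hand, $h_a$ is constant on the vertices of each face $\sigma$ of type $y$. Also $1\cup t_y=t_y$, because $C(\Pi_y)$ has no coboundaries in this degree. Therefore $(h_a\cup t_y)(\sigma)=h_a(\sigma)\,t_y(\sigma)$. Since $h_a$ takes different values on $\sigma$ and on the opposite face, $h_a\cup t_y$ is not a multiple of $t_y$. This settles the case of an atom.

By induction, if $a_1,\dots,a_p$ are independent atoms, then $t_{a_1}\cup\dots\cup t_{a_p}$ generates the cohomology of $\Pi_{a_1\vee\dots\vee a_p}$. Step 1 follows by choosing bases of atoms for $x$ and $y$.

*Step 2.* Let $\Phi(G,G')$ be the cone of $C(G)\otimes C(G')\to C(G\otimes G')$. It is exact in each variable.

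Take $(G,G')=(\Pi_x,\Pi_y)$ and put $s=\operatorname{rk}x+\operatorname{rk}y$. The source has cohomology only in degree $s$. The target has cohomology only in degree $\operatorname{rk}(x\vee y)\le s$. By Step 1, the map is onto on $H^s$. Hence
$$H^j\Phi(\Pi_x,\Pi_y)=0\quad\text{for } j\ge\operatorname{rk}x+\operatorname{rk}y.$$

Now let $Q,Q'$ be the minimal resolutions of the linear modules $G,G'$. Then $\Phi(G,G')$ is quasi-isomorphic to the total complex of $\Phi(Q,Q')$. That complex has a finite filtration with quotients $\Phi(Q_i,Q'_{i'})[i+i']$, and none of these has cohomology in degree $0$. Thus $H^0\Phi(G,G')=0$, which gives the surjectivity. ∎

## 5. Graphical modules

**Proof of Theorem C.** By naturality, Theorem 4.1 filters $H^c(S)$ by graded $R$-submodules. The quotients are sums of the modules $T^x_{\operatorname{rk}x-c}(S)$. By Theorem 3.2 these have regularity at most $r$ if $c=0$, and at most $r-c-1$ if $c\ge1$. Upper bounds on regularity pass to extensions. ∎

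**Theorem 5.1.** *The complex (1) is exact if and only if $F$ is linear. In that case $\mathfrak M$ is generated as an $\mathbb R$-algebra by $\mathfrak M_1$.*

*Proof.* By Theorem 4.1, (1) is exact if and only if every $\operatorname{Sym}^dF$ is linear. By Lemma 2.1, this holds if and only if $F$ is linear.

In that case consider the multiplication map
$$\mathfrak M_1^{\otimes d}=H^0(F)^{\otimes d}\to H^0(F^{\otimes d})\to H^0(\operatorname{Sym}^dF)=\mathfrak M_d .$$
The first arrow is onto by Lemma 2.1 and Proposition 4.2. The second is onto because $F^{\otimes d}\to\operatorname{Sym}^dF$ splits. ∎

Call a datum *faithful* if $E_a\not\subset E^x$ whenever $a\not\le x$.

**Theorem 5.2.** *Suppose the datum is faithful, and let $e=\dim E^{\hat1}$.*

1. *We have $\operatorname{reg}\mathfrak M=r$ and $\operatorname{pd}\mathfrak M\ge e-r$.*
2. *If (1) is exact, then $\operatorname{pd}\mathfrak M=e-r$.*
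3. *If $\mathfrak M$ is free, then (1) is exact and $e=r$.*

*Proof.* Assume $E=E^{\hat1}$. Faithfulness makes $x\mapsto E^x$ strictly increasing. So $C^p(S)$ is a sum of polynomial rings of dimension at least $r-p$, and $C^r(S)=\mathbb R$. A polynomial ring of dimension $q$ has local cohomology only in cohomological degree $q$, and only in internal degrees at most $-q$. Therefore
$$\mathbb H^j_{\mathfrak m}(C(S))=0\ \text{ for } j<r,\qquad \mathbb H^r_{\mathfrak m}(C(S))_0=\mathbb R. \tag{9}$$
We compare this with the spectral sequence
$$H^j_{\mathfrak m}(H^c(S))\ \Longrightarrow\ \mathbb H^{j+c}_{\mathfrak m}(C(S)). \tag{10}$$

*Part 1.* For $c\ge1$, Theorem C gives $H^{r-c}_{\mathfrak m}(H^c(S))_0=0$. So (9) and (10) force $H^r_{\mathfrak m}(\mathfrak M)_0\ne0$. Hence $\operatorname{reg}\mathfrak M\ge r$ and $\operatorname{depth}\mathfrak M\le r$. Now apply Theorem C and the Auslander–Buchsbaum formula.

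*Part 2.* If (1) is exact, then $H^j_{\mathfrak m}(\mathfrak M)=\mathbb H^j_{\mathfrak m}(C(S))$. So $\operatorname{depth}\mathfrak M=r$ by (9).

*Part 3.* The argument follows the pattern of Schenck's freeness criterion for splines [Sc]. We have $e\ge r$, so part 1 gives $e=r$. We prove that $S$ is linear by induction on $r$. For $r\le2$ this follows from (5).

Let $x<\hat1$ and let $\sigma$ be a face of type $x$. It is a zonotope for the subarrangement with lattice $[\hat0,x]$. Let $\mathfrak M(\sigma)$ be its graphical module.

By faithfulness, localizing at the prime $I_x$ removes the congruences along all edges of types $a\not\le x$. The graph of $\sigma$ is a connected component of the remaining graph: an edge of type $a\le x$ at a vertex of $\sigma$ lies in the affine hull of $\sigma$, hence in $\sigma$. Thus $\mathfrak M(\sigma)_{I_x}$ is a direct summand of $\mathfrak M_{I_x}$, and is free.

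The module $\mathfrak M(\sigma)$ is extended from $\operatorname{Sym}E^x$. Its minimal graded resolution therefore has entries in $I_x$ and stays minimal after localization. So $\mathfrak M(\sigma)$ is free. By induction, $T_i^x(S)=0$ for $i<\operatorname{rk}x$.

Theorem 4.1 now gives $H^c(S)=T^{\hat1}_{r-c}(S)$ for $c\ge1$, and (6) shows that $\mathfrak m$ annihilates this module. In (10), the only possible differential on $H^0_{\mathfrak m}(H^c(S))=H^c(S)$ therefore lands in $H^{c+1}_{\mathfrak m}(\mathfrak M)$. This is zero for $c\le r-2$, since $\mathfrak M$ is free. So (9) gives $H^c(S)=0$ for $1\le c\le r-2$. The cases $c=r-1$ and $c=r$ follow from (5). ∎

**Lemma 5.3.** *Deleting the hyperplanes $a$ with $E_a=0$ changes neither $\mathfrak M$ nor the linearity of $F$.*

*Proof.* Let $\mathcal B'$ be the remaining arrangement and $\Lambda'\subset\Lambda$ its lattice. The chambers of $\mathcal B$ inside one chamber of $\mathcal B'$ are connected by crossings of deleted hyperplanes. So an element of $\mathfrak M$ is constant on them. Two adjacent chambers of $\mathcal B'$ contain chambers of $\mathcal B$ that are adjacent along the same hyperplane. Hence the two graphical modules agree.

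Let $\bar x$ be the largest element of $\Lambda'$ below $x\in\Lambda$. Then $F(x)=F(\bar x)$. Pullback along $x\mapsto\bar x$ is exact and takes $\Pi_y$ to $\Pi_y$ for $y\in\Lambda'$. It therefore takes the minimal resolution of $F|_{\Lambda'}$ to the minimal resolution of $F$. Ranks in $\Lambda'$ agree with ranks in $\Lambda$. ∎

## 6. Relation algebras

Let $\Lambda$ be the lattice of $\mathcal H_P$, with the datum of §1.1. For $x\in L$ of rank at least $k$, write $l(x)=\pi_P(x)\in\Lambda$. By [FL, §2.3], the map $l$ is monotone and satisfies
$$\operatorname{rk}l(x)=\operatorname{rk}x-k,\qquad l(x\vee y)=l(x)\vee l(y)\ \text{ if }\operatorname{rk}(x\wedge y)\ge k. \tag{11}$$

For $\lambda\in\Lambda$, let $X_\lambda$ be the set of maximal elements of
$$\{x\in L:\operatorname{rk}x\ge k,\ l(x)\le\lambda\}.$$
By (11), every element of this set lies below *exactly one* member of $X_\lambda$; this is [FL, Lemma 2.7]. In particular this applies to every element of $L_k$. The rank formula also shows that $x\in X_{l(x)}$.

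**Lemma 6.1.** *The module $F$ is linear if and only if $(\mathrm F_k)$ holds.*

*Proof.* The differential $\partial$ and the inclusions $\Pi_{l(x)}\subset\Pi_{l(y)}$ for $y\prec x$ define a complex of projectives
$$W_i=\bigoplus_{x\in L_{k+i}}\Pi_{l(x)}\otimes V_x\qquad(i\ge0).$$
It satisfies $H_0(W)=F$. Its value at $\lambda$ is the direct sum, over $x\in X_\lambda$, of the parts of the complexes $V_{\le x}$ in degrees at least $k$. Hence
$$H_i(W)(\lambda)=\bigoplus_{x\in X_\lambda}H_{k+i}(V_{\le x})\qquad(i\ge1). \tag{12}$$
Since $x\in X_{l(x)}$, condition $(\mathrm F_k)$ says precisely that $W$ is a resolution of $F$. In that case $F$ is linear.

Conversely, let $F$ be linear. We prove $H_i(W)=0$ by induction on $i\ge1$. Put $Y=\ker(W_i\to W_{i-1})$. By the induction hypothesis, the sequence
$$0\to Y\to W_i\to\dots\to W_0\to F\to0$$
is exact.

Suppose $\operatorname{rk}\lambda\le i+1$. Then every $x\in X_\lambda$ has rank at most $k+i+1$, so $H_{k+i}(V_{\le x})=0$ by the construction of $V$. By (12), $H_i(W)(\lambda)=0$.

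Suppose $\operatorname{rk}\lambda>i+1$. Then all the functors $T^\lambda_j$ vanish on $W_0,\dots,W_i$. Dimension shifting gives $T^\lambda(Y)=T^\lambda_{i+1}(F)=0$.

As $H_i(W)$ is a quotient of $Y$, we get $T^\lambda(H_i(W))=0$ for every $\lambda$. Hence $H_i(W)=0$. ∎

**Lemma 6.2.** *If $a\not\le\lambda$, then $E_a\cap E^\lambda=0$. In particular, the datum restricted to $\mathcal H'_P$ is faithful.*

*Proof.* For $k=0$ this says that the line $H^\perp$ is not contained in $\lambda^\perp$ when $\lambda\not\subset H$, which is clear.

Let $k\ge1$ and $a=l(y)$ with $y\in L_{k+1}$. There are compatible decompositions
$$E=\bigoplus_{x\in X_\lambda}(V_{\le x})_k,\qquad E^\lambda=\bigoplus_{x\in X_\lambda}\partial(V_{\le x})_{k+1}.$$
Two distinct elements $z,z'\prec y$ cannot lie below the same $x\in X_\lambda$. Otherwise $y=z\vee z'\le x$, and so $a\le\lambda$.

Let $w=\sum_{z\prec y}w_z\in E_a\cap E^\lambda$, with $w_z\in V_z$. By the preceding remark, each $w_z$ is an entire component of $w$ in the displayed decomposition. So $w_z$ is a boundary, and $\partial w_z=0$. Since $k\ge1$, the map $\partial$ is injective on $V_z$. Hence $w=0$. ∎

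**Proof of Theorem A.** Part 2 and generation in degree one follow from Theorem 5.1 and Lemma 6.1.

By Lemma 5.3 and Theorem 5.1, replacing $\mathcal H_P$ by $\mathcal H'_P$ changes neither $\mathfrak M$ nor the exactness of (1). The resulting datum is faithful by Lemma 6.2, its lattice has rank $\rho$, and $E^{\hat1}=\partial V_{k+1}$. Theorem 5.2 now gives the regularity, the projective dimension and part 4.

If $k=0$, then $\mathcal H'_P=\mathcal H$, so $\rho=n$. For the case $V_n\neq0$ it suffices to prove the following claim: if $\operatorname{rk}x\ge k+1$ and $V_x\ne0$, then $l(x)$ is a join of hyperplanes of $\mathcal H'_P$.

The claim is clear in rank $k+1$. In higher rank, take $0\ne v\in V_x$ and write $\partial v=\sum_{y\prec x}v_y$. Choose $y$ with $v_y\neq0$, and then $z\prec y$ such that $\partial v_y$ has a nonzero $z$-component. Since $\partial^2v=0$, there is $y'\ne y$ with $z\prec y'\prec x$ and $v_{y'}\ne0$. By (11), $l(x)=l(y)\vee l(y')$, and the claim follows by induction. ∎

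**Proof of Corollary B.**

*Part 1.* Let $\mathcal H$ be simplicial; we may assume it is essential. Take $k=0$. Then $F(x(\sigma))$ is the space of linear functions on the cone dual to $\sigma$. Such a function is freely determined by its values on fixed generators of the rays of that cone.

Hence $C(F)$ is the direct sum, over the rays of the fan, of the cellular cochain complexes of the dual facets of $Z$. (This is the degree-one case of the exactness in [BL, Br].) So $H^c(F)=0$ for $c>0$. Theorem 4.1 and Lemma 6.1 now give $(\mathrm F_0)$.

Free arrangements also satisfy $(\mathrm F_0)$. Indeed, their localizations are free [OT, Theorem 4.37], and the relation complex of a free arrangement is acyclic [BT, Theorem 4.15]. In both cases Theorem A applies for every $k$.

*Part 2.* This is Theorem A for $k=0$, where $e=\rho=n$.

*Part 3.* We show that $V_n\ne0$. For an irreducible flat $y$, let $h^y$ be the Coxeter number of the corresponding parabolic subgroup. By [FL, Propositions 4.5 and 4.8], there are maps $d_{x;y}:V_x\to V_y$ for $\hat0\neq x\prec y$ with $y$ irreducible, and corresponding maps in degree zero, with the following property. If $d^y$ is the sum of those maps whose target is indexed by a flat $\le y$, then $d^y/h^y$ is a contracting homotopy of $V_{\le y}$.

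Let $x\prec y$ both be irreducible. On $V_x$ we have
$$\partial d_{x;y}=h^y\,\mathrm{id}-d^y\partial .$$
The $V_x$-component of $d^y\partial$ is $d^x\partial=h^x\,\mathrm{id}$. Thus $d_{x;y}$ is injective whenever $h^x\ne h^y$.

Every irreducible Coxeter diagram of rank $n\ge2$ has a connected subdiagram of rank $n-1$ with smaller Coxeter number: take $B_3$ in $F_4$, and $A_{n-1}$ in all other cases. Induction gives $V_n\ne0$, so $\rho=n-k$.

In type $A_n$, the relation complex is the simplicial chain complex of an $n$-simplex [FL, Appendix]. Hence $e=\binom n{k+1}$. ∎

## 7. A first-order relation algebra not generated in degree one

**Proposition 7.1.** *There is an arrangement of twelve hyperplanes in $\mathbb R^4$ whose first-order relation algebra, for general $P$, is not generated in degree one.*

*Proof.* Choose pairwise independent vectors $p_1,p_2,p_3\in\mathbb R^2$ and pairwise independent vectors $q_1,\dots,q_4\in\mathbb R^2$. Let $\mathcal H$ have the normals $p_i\otimes q_j$ in $U=\mathbb R^2\otimes\mathbb R^2$.

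These normals form a $3\times4$ grid on a smooth quadric in $\mathbb P^3$. A line through three of the points lies on the quadric. So the flats $x\in L_2$ with $V_x\ne0$ are the three rows and the four columns. A general plane $\mathbb P(P)$ meets these seven lines in seven distinct points of a smooth conic. Thus $\mathcal H'_P$ has rank three, and each of its rank-two flats lies above exactly two atoms. We work on its lattice, as Lemma 5.3 allows.

Let $A\subset\mathbb R^3$ and $B\subset\mathbb R^4$ be the spaces of relations among the $p_i$ and among the $q_j$. They have dimensions $1$ and $2$. We have $E=\mathbb R^3\otimes\mathbb R^4$. In terms of the standard bases $(\varepsilon_i)$ and $(\eta_j)$, the seven spaces $E_a$ are $\varepsilon_i\otimes B$ and $A\otimes\eta_j$. Any two of them intersect in zero.

Put $X=\bigoplus_aE_a$. The kernel $Y$ of $X\to E$ is isomorphic to $A\otimes B$, so $\dim Y=2$. The minimal resolution of $F$ is therefore
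$$0\to\Pi_{\hat1}\otimes Y\to\bigoplus_a\Pi_a\otimes E_a\to\Pi_{\hat0}\otimes E. \tag{13}$$
Theorem 4.1 gives $\dim\mathfrak M_1=\dim E+\dim X$. With $h_a$ as in Proposition 4.2, it follows that
$$\mathfrak M_1=E\oplus\bigoplus_ah_aE_a .$$
Since $h_a^2=h_a$, the products of two elements of $\mathfrak M_1$ span a space of dimension at most
$$N=\dim\operatorname{Sym}^2E+\sum_a\dim(E_aE)+\sum_{\{a,b\}}\dim(E_a\otimes E_b).$$
Here the last sum runs over unordered pairs of distinct atoms.

The graded symmetric square of (13) is a projective resolution of $G=\operatorname{Sym}^2F$. Applying the functors $T^x$ to it gives
$$T_0^{\hat0}(G)=\operatorname{Sym}^2E,\qquad T_1^a(G)=(E_a\otimes E)/{\textstyle\bigwedge^2}E_a=E_aE,\qquad T_2^{a\vee b}(G)=E_a\otimes E_b .$$
At $\hat1$ it gives the complex
$$\operatorname{Sym}^2Y\to Y\otimes X\to Y\otimes E$$
in degrees $4,3,2$. Hence $T_3^{\hat1}(G)=(Y\otimes Y)/\operatorname{Sym}^2Y=\bigwedge^2Y$, which has dimension one. By Theorem 4.1, $\dim\mathfrak M_2=N+1$, so $\mathfrak M_2$ is not spanned by products of elements of $\mathfrak M_1$. ∎

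The resolution (13) is not linear, so (1) is not exact in this example. Theorem A nevertheless gives $\operatorname{reg}\mathfrak M=3=n-k$.
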